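\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fract}{\operatorname{Fract}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}
\newcommand{\st}[1]{\par\medskip\noindent\textbf{#1}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Fields of fractions of quantum solvable algebras\\
via iterated $q$-commutators}

Panov proved that a pure $Q$-solvable algebra and its associated graded
algebra have isomorphic skew fields of fractions. We give a short
elementary proof in full generality. Taking iterated $q$-commutators of
the generators, we obtain semicommuting elements of the algebra that
generate its skew field of fractions. Purity is used once, to take a trace.

\head{1. INTRODUCTION}

Fix a field $k$ of characteristic zero and a matrix
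$Q=(q_{ij})_{i,j=1}^n$ of nonzero scalars or indeterminates with
$q_{ii}=1$ and $q_{ji}=q_{ij}^{-1}$. Write $C=k[Q]$ for the algebra
generated by its entries, $K=\Fract(C)$, and $\Gamma\subset C^*$ for the
group generated by the entries. In fact $C$ may be any commutative
Noetherian domain that contains $k$ and in which the $q_{ij}$ are units.

\st{Definition 1.1} [P]. Let $R$ be a $C$-algebra with generators
$x_1,\ldots,x_n$. Let $R_i$ be the $C$-subalgebra generated by
$x_i,\ldots,x_n$, and $R_{n+1}=C$. One calls $R$ \emph{$Q$-solvable} if
the ordered monomials $x^p=x_1^{p_1}\cdots x_n^{p_n}$, $p\in\Z_+^n$, form
a $C$-basis and
\[
x_ix_j-q_{ij}x_jx_i\in R_{i+1}\qquad(i<j).\tag{1.1}
\]

We write $a\equiv b\pmod{R_{i+1}}$ for $a-b\in R_{i+1}$. Such a
congruence may be multiplied on either side by an element of $R_{i+1}$.
Hence, for a word $w=x_{j_1}\cdots x_{j_s}$ with all $j_t>i$,
\[
wx_i\equiv\gamma\,x_iw\pmod{R_{i+1}},\qquad
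\gamma=q_{j_1i}\cdots q_{j_si}.\tag{1.2}
\]

Let us recall the description of $\gr(R)$. Let $A$ be the algebra of
twisted polynomials over $C$, with generators $X_1,\ldots,X_n$ and
relations $X_iX_j=q_{ij}X_jX_i$. It is a Noetherian domain. If $cx^p$ is
the lexicographically highest term of a nonzero $a\in R$, put $\deg a=p$
and $\lt(a)=cX^p$. Then
\[
R_i=\bigoplus_{e\ge0}x_i^eR_{i+1},\qquad
\lt(ab)=\lt(a)\lt(b).\tag{1.3}
\]
Both formulas follow by descending induction on $i$, the second for
$a,b\in R_i$. Indeed, for words $w,u$ in $x_{i+1},\ldots,x_n$, formula
(1.2) shows that $(x_i^ew)(x_i^fu)$ equals $\gamma^fx_i^{e+f}wu$, as in
$A$, plus terms with lower powers of $x_i$. Thus $R$ is a domain and
$\gr(R)=A$. Since $\Z_+^n$ is well ordered, a strict inclusion of
one-sided ideals of $R$ remains strict on passing to leading terms. So $R$
is Noetherian and has a skew field of fractions $\Fract(R)$.

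\st{Definition 1.2} [P]. Let $\Omega$ be the set of prime ideals
$E\subset C$ for which $R/RE$ is a domain and a finitely generated module
over its center. One calls $R$ \emph{pure} if $\Omega$ is dense in
$\operatorname{Spec}C$, that is, if $\bigcap_{E\in\Omega}E=0$.

\medskip
Our aim is the Main Theorem of [P]: if $R$ is pure and $Q$-solvable, then
$\Fract(R)\cong\Fract(A)$.

The proof in [P] first shows that $\Fract(R)$ contains no Weyl algebra,
using a criterion of Alev and Dumas to specialize noncommutative
fractions. It then constructs a chain of Ore localizations. In each of
them it replaces all the remaining generators and recovers the relations
and the basis. The closest later work is Jordan's [Jo]. He determines the
skew derivations of quantum tori and quantum spaces for toric
automorphisms, and deduces an algorithm that finds either a quantum torus
between $R$ and $\Fract(R)$ or a Weyl algebra in $\Fract(R)$. To reach the
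Main Theorem in this way, one must still exclude the Weyl algebra as in
[P]. The methods of [C] and [GY] assume locally nilpotent skew
derivations, and that of [LM] assumes a polynomial identity in the algebra
itself. Neither is assumed in the Main Theorem.

The proof below uses no skew derivations, no chain of localizations and no
specialization of fractions. The algebra $R$ and its relations stay fixed.
We repeat a single operation, $v\mapsto yv-\mu vy$, inside $R$
(Proposition 3.2). A trace shows that the resulting elements semicommute
(Lemma 2.2), and their leading terms give the isomorphism (Lemma 4.1). No
result of the papers just cited is used in the proof.

\head{2. ON COMMUTATORS IN PURE ALGEBRAS}

\st{Definition 2.1.} For $\lambda\in\Gamma$ put
$[a,b]_\lambda=ab-\lambda ba$. Two elements $a,b$ \emph{semicommute} if
$[a,b]_\lambda=0$ for some $\lambda\in\Gamma$.

\st{Lemma 2.2.} Let $R$ be pure and $Q$-solvable, $y,a\in R$ and
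$\lambda\in\Gamma$. If $[y,[y,a]_\lambda]_\lambda=0$, then
$[y,a]_\lambda=0$.

\st{Proof.} Suppose that $b=[y,a]_\lambda\ne0$. By purity, some
$E\in\Omega$ misses a nonzero coordinate of $b$ in the basis $\{x^p\}$, so
$b\ne0$ in $R/RE$. Invert the nonzero central elements of $R/RE$. The
result is a domain $D$ of finite dimension over a central subfield
$F\supset k$, hence a skew field. In $D$ the hypothesis $yb=\lambda by$
gives $b^{-1}y=\lambda yb^{-1}$. Therefore
\[
1=b^{-1}(ya-\lambda ay)=yz-zy,\qquad\text{where } z=\lambda b^{-1}a.
\]
Let both sides act on $D$ by left multiplication and take traces over $F$.
We get $\dim_FD=0$ in $F$, which is impossible in characteristic zero.
$\Box$

\head{3. SEMICOMMUTING ELEMENTS}

\st{Definition 3.1.} Let $B_i\subset R_i$ be the set of elements that can
be written as a $C$-linear combination of rearrangements of a single word
in $x_i,\ldots,x_n$.

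\medskip
Clearly $B_{i+1}\subset B_i$, and $a,b\in B_i$ implies
$[a,b]_\mu\in B_i$. The constant in (1.2) does not depend on the order of
the letters of $w$. Hence for each $y\in B_{i+1}$ there is
$\alpha\in\Gamma$ with
\[
yx_i\equiv\alpha\,x_iy\pmod{R_{i+1}}.\tag{3.1}
\]

\st{Proposition 3.2.} A pure $Q$-solvable algebra $R$ contains pairwise
semicommuting elements $y_1,\ldots,y_n$ such that
\[
y_i\in B_i,\qquad y_i\equiv x_im_i\pmod{R_{i+1}},\tag{3.2}
\]
where $m_i\ne0$ is an element of $C$ times a monomial in
$y_{i+1},\ldots,y_n$.

\st{Proof.} Take $y_n=x_n$, and assume that $y_{i+1},\ldots,y_n$ have been
found. They are nonzero by (3.2) and (1.3). Let $T\subset\Fract(R)$ be the
$K$-algebra generated by them and their inverses. From
$x_j\in(y_j+R_{j+1})m_j^{-1}$ we see in turn that
$x_n,x_{n-1},\ldots,x_{i+1}$ lie in $T$. Thus $R_{i+1}\subset T$.

From now on all congruences are modulo $R_{i+1}$. Call $v$ a
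\emph{candidate} if it satisfies (3.2) in place of $y_i$. For example,
$x_i$ is a candidate. Let $v\equiv x_im$ be a candidate and let $y=y_j$,
$j>i$. We shall construct a candidate $v'$ that semicommutes with $y$, and
also with every $y_l$, $l>i$, with which $v$ semicommutes. Starting from
$x_i$ and doing this for $j=i+1,\ldots,n$, we obtain $y_i$.

For $\mu\in\Gamma$ let $\partial_\mu$ be the $K$-linear operator
$a\mapsto[y,a]_\mu$ on $\Fract(R)$. These operators commute with each
other and with right multiplication by $y$. They preserve $R_{i+1}$ and
$B_i$.

1) \emph{Construction of $v'$.} We have $ym=\beta my$ for some
$\beta\in\Gamma$. Take $\alpha$ from (3.1) and put $\lambda=\alpha\beta$.
Then
\[
yv\equiv yx_im\equiv\alpha\,x_iym=\lambda\,x_imy\equiv\lambda\,vy.
\]
So $b=\partial_\lambda v$ lies in $R_{i+1}\subset T$, and is a finite
$K$-linear combination of Laurent monomials in $y_{i+1},\ldots,y_n$. Each
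of these monomials semicommutes with $y$, that is, it is killed by some
$\partial_\mu$. Let $\mu_1,\ldots,\mu_s$ ($s\ge0$) be the values of $\mu$
that occur here and are different from $\lambda$. Put
\[
v'=\partial_{\mu_1}\cdots\partial_{\mu_s}v\in B_i.
\]

2) \emph{$v'$ semicommutes with $y$.} By the choice of the $\mu_t$,
\[
\partial_\lambda^2v'
=\partial_\lambda\partial_{\mu_1}\cdots\partial_{\mu_s}b=0.
\]
Lemma 2.2 gives $\partial_\lambda v'=0$.

3) \emph{$v'$ is a candidate.} For every $\mu$ we have
$\partial_\mu v=b+(\lambda-\mu)vy\equiv(\lambda-\mu)vy$. Applying this $s$
times, we find
\[
v'\equiv c\,vy^s\equiv x_i(c\,my^s),\qquad
c=(\lambda-\mu_1)\cdots(\lambda-\mu_s)\ne0.\tag{3.3}
\]

4) \emph{Earlier semicommutations survive.} Let $y_lv=\xi vy_l$ and
$y_ly=\eta yy_l$ with $\xi,\eta\in\Gamma$. The element $v'$ is a
$C$-linear combination of the products $y^tvy^{s-t}$, so
$y_lv'=\xi\eta^sv'y_l$. $\Box$

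\head{4. MAIN THEOREM}

\st{Lemma 4.1.} Let $R$ be any $Q$-solvable algebra. Suppose that
$y_1,\ldots,y_n\in R$ semicommute pairwise and that
$y_i\equiv x_im_i\pmod{R_{i+1}}$ with $0\ne m_i\in R_{i+1}$. Then
$\Fract(R)\cong\Fract(A)$ as $K$-algebras.

\st{Proof.} Put $Y_i=\lt(y_i)$. By (1.3), $Y_i=X_i\lt(m_i)$, and
$\lt(m_i)$ involves only $X_{i+1},\ldots,X_n$. So the vectors $\deg y_i$
are the rows of a unitriangular matrix. The ordered monomials $y^p$,
$p\in\Z_+^n$, therefore have distinct degrees and are linearly independent
over $C$. The same holds for the $Y^p$. Moreover, by (1.3), the relation
$y_iy_j=\lambda_{ij}y_jy_i$ implies $Y_iY_j=\lambda_{ij}Y_jY_i$. Hence the
$C$-subalgebras $P\subset R$ and $P'\subset A$, generated by the $y_i$ and
by the $Y_i$, are both algebras of twisted polynomials with matrix
$(\lambda_{ij})$. In particular, $\Fract(P)\cong\Fract(P')$ over $K$.

Since $x_i\in(y_i+R_{i+1})m_i^{-1}$, the skew subfield $\Fract(P)$ of
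$\Fract(R)$ contains $x_n,x_{n-1},\ldots,x_1$ in turn. So it equals
$\Fract(R)$. In the same way $X_i=Y_i\lt(m_i)^{-1}$ gives
$\Fract(P')=\Fract(A)$. $\Box$

\st{Main Theorem} (Panov). For every pure $Q$-solvable algebra $R$, the
skew field $\Fract(R)$ is isomorphic over $K$ to the skew field of twisted
rational functions $\Fract(A)$, where $A=\gr(R)$.

\st{Proof.} Apply Lemma 4.1 to the elements given by Proposition 3.2.
$\Box$

\medskip
The $y_i$ lie in $R$, so they can be specialized directly. This gives the
following statement, which contains Corollary 4.5 of [P].

\st{Corollary 4.2.} Let $R$ be pure and $Q$-solvable. There is a finite
product $d$ of differences of distinct elements of $\Gamma$ such that
$\Fract(R/RJ)\cong\Fract(A/AJ)$ for every prime ideal $J\subset C$ with
$d\notin J$.

\st{Proof.} Let $d$ be the product of all the constants $c$ from (3.3)
that arise in the construction. The algebra $R/RJ$ is $Q$-solvable over
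$C/J$, and so is a domain. The constant factor of each $m_i$ divides $d$.
Hence the images of $m_n,y_n,m_{n-1},y_{n-1},\ldots$ in $R/RJ$ are nonzero
in turn, and Lemma 4.1 applies to $R/RJ$. $\Box$

\head{5. EXAMPLES}

We run the construction on small members of the three families of pure
algebras considered in [P]. Here $C=k[q,q^{-1}]$. In each case $y_i=x_i$
for $i>1$, and the only step that changes anything has $v=x_1$, $y=x_n$.

\st{Example 1. Quantum $2\times2$ matrices.} The relations are
$x_1x_j=qx_jx_1$ and $x_jx_4=qx_4x_j$ for $j=2,3$, together with
\[
x_2x_3=x_3x_2,\qquad x_1x_4-x_4x_1=(q-q^{-1})x_2x_3.
\]
Here $\lambda=1$, $b=(q^{-1}-q)x_2x_3$ and $\mu_1=q^{-2}$. We obtain a
multiple of the quantum determinant:
\[
y_1=[x_4,x_1]_{q^{-2}}=(1-q^{-2})(x_1x_4-qx_2x_3).
\]

\st{Example 2. The first quantum Weyl algebra.} Let $x_1x_2-qx_2x_1=1$.
Here $\lambda=q^{-1}$, $b=-q^{-1}$ and $\mu_1=1$, so
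\[
y_1=[x_2,x_1]_1=(q^{-1}-1)x_1x_2-q^{-1},\qquad y_1y_2=qy_2y_1.
\]
Corollary 4.2 excludes only $q=1$. At this value we get the ordinary Weyl
algebra, for which the conclusion is false.

\st{Example 3. $U_q(\mathbf n^+)$ for $\mathfrak{sl}_3$.} Suitably scaled
root vectors satisfy $x_2x_1=qx_1x_2$, $x_3x_2=qx_2x_3$ and
$x_1x_3-qx_3x_1=x_2$. Here $\lambda=q^{-1}$, $b=-q^{-1}x_2$ and $\mu_1=q$,
so
\[
y_1=[x_3,x_1]_q=(q^{-1}-q)x_1x_3-q^{-1}x_2.
\]

\st{Acknowledgments.} The theorem is Panov's, and so are two ideas adapted
here. The product $\partial_{\mu_1}\cdots\partial_{\mu_s}$ is a form
without denominators of his projections onto eigenspaces of a conjugation.
The identity $yz-zy=1$ in Lemma 2.2 is the computation of [P, Proposition
3.3], played against purity as in [P, Theorem 2.3]; we perform it after
specializing instead of before. The trace argument is classical: for
$\lambda=1$ it is the skew field case of Jacobson's lemma on commutators
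[Ja]. Semicommuting elements of $R$ of the triangular shape (3.2) were
constructed for CGL extensions by Goodearl and Yakimov [GY], by means of
noncommutative unique factorization. The distinction between
$\mu\ne\lambda$ and $\mu=\lambda$ in Proposition 3.2 is a counterpart of
Jordan's dichotomy for homogeneous skew derivations of a quantum torus
[Jo].

\end{document}
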